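\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Tag}[1]{\href{https://stacks.math.columbia.edu/tag/#1}{\texttt{#1}}}
\newcommand{\citestacks}[1]{\cite[Tag \Tag{#1}]{stacks}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Clm}[Thm]{Claim}
\newtheorem{Ques}[Thm]{Question}

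\title{Formal lifting of dualizing complexes via the Rees algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lyu's theorem that a dualizing complex for $A/I$ lifts to $A$ whenever $A$ is Noetherian and $I$-adically complete.
We lift a free resolution from the associated graded ring to the extended Rees algebra, and then pass to the general fiber.
The proof covers pseudo-dualizing complexes over rings of infinite dimension, and it needs neither derived completion nor estimates of depth.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns one case of a question of Grothendieck \cite[Remarque 7.4.8]{EGA}.

\begin{Ques}
Suppose that a Noetherian ring $A$ is complete with respect to an ideal $I$.
Which properties does $A$ inherit from $A/I$?
\end{Ques}

Being Nagata is inherited \cite{Marot}, and so is quasi-excellence \cite{KS}, whereas universal catenarity is not \cite{Greco}.
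Lyu \cite{Lyu} added the existence of a dualizing complex to the positive list.
That result applies to rings of any dimension, through the following notion.

\begin{Def}
A \emph{pseudo-dualizing complex} for a Noetherian ring $A$ is an object of $D^b_{Coh}(A)$ whose localization at every prime $\fp$ is dualizing for $A_\fp$.
\end{Def}

The name is that of \cite{Lyu}.
Gabber's earlier name is \emph{strongly pointwise dualizing}, see \cite[\S 6.2]{AIL}.
Our objective is a simpler proof of the main theorem of \cite{Lyu}, in its full generality.

\begin{Thm}[=Theorem \ref{thm:lift}]
Let $I$ be an ideal of a Noetherian, $I$-adically complete ring $A$.
Every pseudo-dualizing (resp.\ dualizing) complex $K_1$ for $A/I$ is isomorphic in $D(A/I)$ to $\RHom_A(A/I,K)$ for some pseudo-dualizing (resp.\ dualizing) complex $K$ for $A$.
\end{Thm}

The theorem is easy if $I$ is generated by a nonzerodivisor.
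In that case a resolution of $K_1$ by finite free modules lifts to $A$ because $\Ext^2_{A/I}(K_1,K_1)=0$.
This is the lifting argument of Auslander--Ding--Solberg \cite{ADS} and Yoshino \cite{Yoshino}; see also \citestacks{0DYR}.
Our observation is that the easy argument suffices for every $I$.
The associated graded ring $G=\bigoplus_n I^n/I^{n+1}$ is of finite type over $A/I$, so it has a pseudo-dualizing complex.
It is also the quotient of the extended Rees algebra $R=A[u,Iu^{-1}]$ by $u$, which is always a nonzerodivisor.
So we lift from $G$ to $R$ and set $u=1$.

The only earlier proof that we know is the original one \cite[\S 5]{Lyu}.
It reduces to $I=fA$ and extends an injective resolution of $K_1$ over the rings $A/f^nA$ in turn, showing at each stage that the result is pseudo-dualizing.
It then bounds the amplitudes uniformly in $n$, using constructibility results for depth.
Finally it takes the derived completion of the union and proves that this has finite cohomology modules.
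We also correct a differential by homotopies, and we conclude with the same test at closed points.
The other steps disappear.
All our obstructions lie in one $\Ext$ module, so nothing has to be shown about the intermediate stages.
Our $K$ is a complex of finite free modules by construction, and its cohomology is bounded by Nakayama's Lemma.
In exchange, we have to keep track of a grading.

Rees algebras have been used in duality theory before.
Van den Bergh \cite{VdB} and Yekutieli--Zhang \cite[Theorem 6.2]{YZ} obtain dualizing complexes for filtered noncommutative algebras over a field from their Rees algebras.
There the Rees algebra is connected graded, and its dualizing complex comes from local duality rather than from lifting.
Our comparison of the fibers at $u=0$ and $u=1$ is similar in spirit to the use of deformation to the normal cone by Clausen and Scholze \cite[Lecture 13]{CS}.\\

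In \S\ref{sec:graded} we fix conventions and prove two elementary lemmas on graded complexes.
In \S\ref{sec:cone} we write down the pseudo-dualizing complex for $G$.
In infinite dimension this takes a lemma of Gabber, whose proof we include.
The theorem is proved in \S\ref{sec:lift}.\\

No result of \cite{Lyu} is used.
Recall that $K\in D^b_{Coh}(A)$ is \emph{dualizing} if it has finite injective dimension and $A\to\RHom_A(K,K)$ is an isomorphism.
From the classical theory we need only the following.

\begin{Fact}\label{fact}
Let $A$ be a Noetherian ring, $K\in D^b_{Coh}(A)$.
\begin{enumerate}[label=$(\roman*)$]
\item\label{fact:perm} If $K$ is dualizing, then its base change to a localization of $A$ or to $A[x]$ is dualizing, and $\RHom_A(A',K)$ is dualizing for every quotient ring $A'$ of $A$ \citestacks{0A7A}.
\item\label{fact:local} If $A$ is local with residue field $k$, then $K$ is dualizing if and only if $\RHom_A(k,K)$ is a shift of $k$ \cite[V.3.4]{RD}.
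\item\label{fact:dim} $K$ is dualizing if and only if it is pseudo-dualizing and $\dim A<\infty$ \cite[V.7.2 and V.8.2]{RD}.
\end{enumerate}
\end{Fact}

\section{Graded complexes}\label{sec:graded}

Gradings are by $\bZ$.
We call the internal degree the \emph{weight}, to distinguish it from the cohomological degree.
The weight $n$ part of $M$ is written $[M]_n$, and twists are given by $[M(e)]_n=[M]_{n+e}$.
Ungraded objects are placed in weight $0$.
A subscript $x$, as in $M_x$, means that the element $x$ is inverted.

Let $\Lambda$ be a graded Noetherian ring, and $D_\gr(\Lambda)$ the derived category of graded $\Lambda$-modules.
For a graded quotient ring $\Lambda'$, graded injective resolutions define a functor
$\RHom_\Lambda(\Lambda',-):D^+_\gr(\Lambda)\to D^+_\gr(\Lambda')$.
Its cohomology can also be computed by resolving $\Lambda'$ by finite graded free modules.
Hence it commutes with forgetting the grading and with inverting a homogeneous element, and it preserves finiteness of cohomology modules.
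It is right adjoint to restriction of scalars, so for a further quotient $\Lambda''$ we have
\begin{equation}\label{eq:trans}
\RHom_\Lambda(\Lambda'',-)\cong\RHom_{\Lambda'}(\Lambda'',\RHom_\Lambda(\Lambda',-)).
\end{equation}

The first lemma is the usual duality formula for a Cartier divisor, with weights.

\begin{Lem}\label{lem:divisor}
Let $x\in\Lambda$ be a homogeneous nonzerodivisor of weight $e$, and let $\Lambda'=\Lambda/x\Lambda$.
For $Y\in D^+_\gr(\Lambda)$ we have
\[
\RHom_\Lambda(\Lambda',Y)\cong (Y\otimes^L_\Lambda\Lambda')(e)[-1]\quad\text{in } D_\gr(\Lambda').
\]
\end{Lem}
\begin{proof}
Represent $Y$ by a K-flat complex $Q$ of graded free modules.
Then $C=\Cone(Q_x\to Q_x/Q)[-1]$ also represents $Y$.
Let $C\to J$ be a graded injective resolution.
Multiplication by $x$ is surjective on the terms of both $C$ and $J$, so the kernels of $x$ on $C$ and on $J$ are quasi-isomorphic complexes of graded $\Lambda'$-modules.
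The first is $(x^{-1}Q/Q)[-1]\cong(Q/xQ)(e)[-1]$, and the second is $\Hom_\Lambda(\Lambda',J)$.
\end{proof}

\begin{Lem}\label{lem:fibers}
Let $B$ be a Noetherian ring, and grade $B[u]$ by giving $u$ weight $1$.
Let $L\in D_\gr(B[u])$ have finite cohomology modules.
Assume that $L\otimes^L_{B[u]}B\cong N$ in $D_\gr(B)$, where $N\in D(B)$ is placed in weight $0$.
Then $[L_u]_0\cong N$ in $D(B)$.
\end{Lem}
\begin{proof}
For every $n$ there is a distinguished triangle
\[
[L]_{n-1}\xrightarrow{\times u}[L]_n\to [N]_n\to +1
\]
in $D(B)$, so the first arrow is an isomorphism for $n\neq0$.
Each $H^i(L)$ is finite over $B[u]$, hence vanishes in sufficiently negative weights, hence in all negative weights.
The triangle for $n=0$ now gives $[L]_0\cong N$, and those for $n>0$ give
$[L]_0\cong\colim_n[L]_n=[L_u]_0$.
\end{proof}

\section{Pseudo-dualizing complexes for graded rings}\label{sec:cone}

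The next lemma is immediate for a dualizing complex, so a reader who is interested only in finite-dimensional rings can skip it.
It is due to Gabber \cite[Lemma 3.1.5]{Conrad}.
The proof below is Gabber's Koszul complex argument, cf.\ \cite[Theorem 1.1 and Proposition 1.5]{AIL}.

\begin{Lem}\label{lem:Gabber}
Let $S$ be a Noetherian ring, $\Omega$ a pseudo-dualizing complex for $S$, and $M$ a finite $S$-module.
Then $\Ext^i_S(M,\Omega)=0$ for $i\gg0$.
\end{Lem}
\begin{proof}
Write $E^i(-)=\Ext^i_S(-,\Omega)$, and fix $b$ with $\Omega\in D^{\leq b}(S)$.
By prime filtrations and Noetherian induction, we may assume that $M=S/\fp$ for a prime $\fp$, and that the lemma holds for $M/gM$ for each $g\notin\fp$.
Each such $g$ then acts injectively on $E^i(M)$ for $i\gg0$.
So it is enough to find one $g\notin\fp$ with $E^i(M)_g=0$ for $i\gg0$.

Let $Z$ be the Koszul complex on $c$ generators of $\fp$, so that $E^i(Z)=0$ for $i>b+c$.
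Its homology modules $H_j$ are finite over the domain $S/\fp$, and $H_0=M$.
Choose $g\notin\fp$ such that every $(H_j)_g$ is free over $(S/\fp)_g$, and let $s\geq0$ be maximal with $(H_s)_g\neq0$.

Let $\fq$ be a prime not containing $g$ at which some $E^i(M)_\fq$ is nonzero.
As $\Omega_\fq$ has finite injective dimension, there is a largest $t$ with $E^t(M)_\fq\neq0$.
In the spectral sequence
\[
E_2^{i,j}=E^i(H_j)_\fq\Longrightarrow E^{i+j}(Z)_\fq,
\]
the terms with $i>t$ or $j>s$ vanish, and the corner term $E_2^{t,s}$ does not.
The corner term survives, so $t\leq t+s\leq b+c$.
Thus $E^i(M)_g=0$ for $i>b+c$.
\end{proof}

\begin{Cor}\label{cor:cone}
Let $B$ be a Noetherian ring, $K_1$ a pseudo-dualizing complex for $B$.
Let $G$ be a graded ring generated over $[G]_0=B$ by finitely many elements of weight $-1$, and view $B$ as a quotient of $G$.
Then there is an $\omega\in D^b_\gr(G)$ with finite cohomology modules such that
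\[
\RHom_G(B,\omega)\cong K_1\ \text{ in }D_\gr(B),\qquad \Ext^2_G(\omega,\omega)=0,
\]
where $\Ext$ is taken after forgetting the grading.
\end{Cor}
\begin{proof}
Write $G$ as a graded quotient of $S=B[x_1,\ldots,x_r]$, where each $x_i$ has weight $-1$.
Put
\[
\Omega=(K_1\otimes_BS)(r)[r],\qquad \omega=\RHom_S(G,\Omega).
\]
By \eqref{eq:trans} and $r$ applications of Lemma \ref{lem:divisor},
$\RHom_G(B,\omega)\cong\RHom_S(B,\Omega)\cong K_1$.

Fact \ref{fact}\ref{fact:perm}, applied over the local rings of $B$, shows that $\Omega$ and $\omega$ are dualizing at all primes of $S$ and $G$ respectively.
So $\Omega$ is pseudo-dualizing.
Then $\omega$ is bounded by Lemma \ref{lem:Gabber}, and it is pseudo-dualizing too.
Since $\omega\in D^b_{Coh}(G)$, the formation of $\Ext^2_G(\omega,\omega)$ commutes with localization, and this module vanishes at every prime.
\end{proof}

\section{Formal lifting via the Rees algebra}\label{sec:lift}

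We are ready for the main result.

\begin{Thm}[{\cite[Theorem 5.1]{Lyu}}]\label{thm:lift}
Let $I$ be an ideal of a Noetherian, $I$-adically complete ring $A$.
Every pseudo-dualizing (resp.\ dualizing) complex $K_1$ for $A/I$ is isomorphic in $D(A/I)$ to $\RHom_A(A/I,K)$ for some pseudo-dualizing (resp.\ dualizing) complex $K$ for $A$.
\end{Thm}

\begin{proof}
Let $B=A/I$.
By completeness, $I$ lies in every maximal ideal of $A$.
So $\dim A\leq\dim B+r$ if $I$ has $r$ generators, and by Fact \ref{fact}\ref{fact:dim} we need only treat the pseudo-dualizing case.

With the convention $I^n=A$ for $n\leq0$, let
\[
R=A[u,Iu^{-1}]=\bigoplus_{n\in\bZ}I^{-n}u^n\subseteq A[u^{\pm1}],
\]
graded by the exponent of $u$.
This ring is Noetherian, $u$ is a nonzerodivisor in it, and $R_u=A[u^{\pm1}]$.
The quotient $G=R/uR$ is the associated graded ring of $A$, with $I^n/I^{n+1}$ in weight $-n$.
Reducing coefficients modulo $I$ maps $R$ onto $B[u]$.
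We obtain a commutative square of surjections of graded rings
\[
\begin{CD}
R@>{u\mapsto0}>>G\\
@VVV @VVV\\
B[u]@>{u\mapsto0}>>B.
\end{CD}
\]
Take $\omega\in D^b_\gr(G)$ as in Corollary \ref{cor:cone}, and represent it by a bounded above complex $F$ of finite graded free $G$-modules.

\begin{Clm}\label{clm:lift}
There is a bounded above complex $P$ of finite graded free $R$-modules with $P/uP\cong F$, and $P$ has bounded cohomology.
\end{Clm}

This is the classical lifting argument, and we carry it out below.
Put $K=[P_u]_0$, which is the complex $P/(u-1)P$.
It consists of finite free $A$-modules, and it has bounded cohomology because $M\mapsto[M_u]_0$ is exact.
Thus $K\in D^b_{Coh}(A)$.

To compute $\RHom_A(B,K)$, consider $L=\RHom_R(B[u],P)\in D^+_\gr(B[u])$, which has finite cohomology modules.
Apply Lemma \ref{lem:divisor} to the two rows of the square, and \eqref{eq:trans} to the two paths from $R$ to $B$.
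In $D_\gr(B)$ we get
\begin{align*}
(L\otimes^L_{B[u]}B)(1)[-1]
&\cong\RHom_{B[u]}(B,L)\\
&\cong\RHom_G(B,\RHom_R(G,P))\\
&\cong\RHom_G(B,\omega)(1)[-1]\cong K_1(1)[-1].
\end{align*}
So $[L_u]_0\cong K_1$ by Lemma \ref{lem:fibers}.
On the other hand,
$L_u\cong\RHom_{A[u^{\pm1}]}(B[u^{\pm1}],P_u)$.
Taking the weight $0$ part is an equivalence from graded $A[u^{\pm1}]$-modules to $A$-modules, and likewise for $B$.
Therefore
\[
\RHom_A(B,K)\cong[L_u]_0\cong K_1\quad\text{in }D(B).
\]

Finally, let $\fm$ be a maximal ideal of $A$.
It contains $I$, so
$\RHom_A(A/\fm,K)\cong\RHom_B(A/\fm,K_1)$.
By Fact \ref{fact}\ref{fact:local} for $B_\fm$ this is a shift of $A/\fm$, and by the same fact for $A_\fm$ the complex $K_\fm$ is dualizing.
Localizing further, we see that $K$ is pseudo-dualizing.
\end{proof}

\begin{proof}[Proof of Claim \ref{clm:lift}]
Lift each $F^i$ to a finite graded free $R$-module $P^i$, with a basis of the same weights.
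Lift the differential $d_F$ to weight-preserving maps $d_1:P^i\to P^{i+1}$.
Then $d_1^2\equiv0\pmod u$.

Suppose that for some $j\geq1$ we have a weight-preserving lift $d_j$ of $d_F$ with $d_j^2=u^j\varphi$.
Since $u$ is a nonzerodivisor, the maps $\varphi:P^i\to P^{i+2}$ are homogeneous of weight $-j$ and commute with $d_j$.
Their reduction modulo $u$ is thus a map of complexes $\bar\varphi:F\to F[2]$.
As $F$ is a bounded above complex of free modules and $\Ext^2_G(\omega,\omega)=0$, we can write
$\bar\varphi=d_F\bar h+\bar hd_F$ with $\bar h:F^i\to F^{i+1}$.
The $F^i$ are finite, so we may replace $\bar h$ by its component of weight $-j$.
Lift it to maps $h:P^i\to P^{i+1}$ of weight $-j$, and put $d_{j+1}=d_j-u^jh$.
Then $d_{j+1}$ preserves weights, and
\[
d_{j+1}^2=u^j(\varphi-d_jh-hd_j)+u^{2j}h^2\equiv0\pmod{u^{j+1}}.
\]

As $j$ varies, a given matrix entry of $d_j$ stays in one graded piece $[R]_n=I^{-n}u^n$.
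This piece is separated and complete for the filtration by $[u^jR]_n=I^{j-n}u^n$, because $A$ is $I$-adically complete.
So the $d_j$ converge entry by entry to a lift $d$ of $d_F$ with $d^2=0$.
This defines $P$.

The exact sequence $0\to P(-1)\xrightarrow{\times u}P\to F\to0$ shows that if $H^i(F)=0$, then the finite $R$-module $H=H^i(P)$ satisfies $H=uH$.
By Nakayama's Lemma, $H$ is killed by an element of $1+uR$.
Being graded, $H$ is also killed by the weight $0$ component of that element.
This component lies in $1+I$, so it is a unit, and $H=0$.
Hence $P$ has bounded cohomology, since $F$ does.
\end{proof}

\begin{Rem}
Lemma \ref{lem:Gabber} is the only extra work caused by infinite dimension, and it is itself a special case of the theorem.
Indeed, let $A=S\oplus M$ be the trivial square-zero extension, and let $K$ be a pseudo-dualizing complex for $A$ with $\RHom_A(S,K)\cong\Omega$.
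The distinguished triangle $\Omega\to K\to\RHom_S(M,\Omega)\to+1$ shows that $\RHom_S(M,\Omega)$ is bounded.
\end{Rem}

\begin{Rem}
If $(A,\fm,k)$ is a complete local ring and $I=\fm$, then $G$ is a quotient of a polynomial ring over $k$, whether or not $A$ contains a field.
So our proof, like that of \cite{Lyu}, gives a dualizing complex for $A$ without appeal to the Cohen structure theorem.
\end{Rem}

\end{document}
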